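\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\argmin}{\mathop{\mathrm{arg\,min}}}
\newcommand{\minimize}{\mathop{\mathrm{minimize}}}
\newcommand{\st}{\mathop{\mathrm{subject\,\,to}}}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\dimh{\dim_{\mathrm H}}
\def\nuli{\mathrm{nullity}}
\def\tg{\tilde{g}}
\def\txi{\tilde{\xi}}

\title{Uniqueness in Regression with Arbitrary Convex Losses and Penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniqueness in penalized regression with an arbitrary convex loss
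$\ell$ of the residual and an arbitrary convex penalty $h$. With $n$ samples, $p$
predictors and a fixed tuning parameter, we show that almost every predictor
matrix gives at most one solution for every response, if and only if
$\dim\argmin\ell+\dim\argmin h\leq n$. The exceptional matrices then have
Hausdorff dimension at most $np-1/2$, and this bound is attained. For strictly
convex losses, one exceptional set serves for all losses, responses and tuning
parameters. This extends results for the generalized lasso \citep{ali2019} and
for polytope norms \citep{schneider2022} to all convex penalties. We also show
that the constrained form of the problem has at most one solution for all
responses and all budgets at once, unless the loss reaches its infimum. This
rests on a Sard-type theorem for differences of convex functions, which handles
two competing convex criteria. For three criteria the corresponding statement is
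false.
\end{abstract}

\section{Introduction}

We consider the problem
\begin{equation}
\label{eq:pen}
\minimize_{\beta\in\R^p}\;\ell(y-X\beta)+\lambda h(\beta),
\end{equation}
with response $y\in\R^n$, predictor matrix $X\in\R^{n\times p}$, tuning
parameter $\lambda>0$, and convex functions $\ell$ and $h$, which may take the
value $+\infty$. Squared loss and $h(\beta)=\|D\beta\|_1$ give the generalized
lasso \citep{tibshirani2011}. When $p>n$, or when the loss has flat pieces, the
criterion need not be strictly convex. One then wants to know whether the
estimated coefficients are determined by the data, or depend on the algorithm
that computed them.

\citet{ali2019} proved that the generalized lasso solution is almost surely
unique when $\nuli(D)\leq n$ and the pair $(X,y)$ has a density. They also treated
problems of the form
\begin{equation}
\label{eq:glm}
\minimize_{\beta\in\R^p}\;G(X\beta)+\lambda h(\beta),
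\end{equation}
with the same penalty and a generalized linear model loss $G$. There they had to
exclude a set of responses, whose probability under Bernoulli or Poisson sampling
they left open. Their argument, like the later ones reviewed below, uses the
finitely many faces of a polyhedron and the strict convexity of the loss.

We show that neither is needed. The only obstruction to uniqueness for generic
$X$ comes from the sets $M=\argmin h$ and $N=\argmin\ell$, and it is absent
exactly when
\begin{equation}
\label{eq:dim}
\dim(M)+\dim(N)\leq n.
\end{equation}
For the generalized lasso, \eqref{eq:dim} reads $\nuli(D)\leq n$. Under
\eqref{eq:dim}, Theorem \ref{thm:pen} gives uniqueness in \eqref{eq:pen} for all
$y$, for $X$ outside a set of Hausdorff dimension at most $np-1/2$. Theorem
\ref{thm:strict} makes this uniform over $\lambda$ and over strictly convex
losses. For other losses, uniformity in $\lambda$ is impossible: the function
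$|1-x\beta|+\lambda|\beta|$ has an interval of minimizers at $\lambda=|x|$. The
natural statement about a whole regularization path therefore concerns the
constrained problems
\begin{align}
\label{eq:con1}
\minimize_{\beta\in\R^p}\;\ell(y-X\beta)\quad&\st\quad h(\beta)\leq t,\\
\label{eq:con2}
\minimize_{\beta\in\R^p}\;h(\beta)\quad&\st\quad \ell(y-X\beta)\leq t.
\end{align}
Theorem \ref{thm:con} settles these for all $y$ and $t$ at once, assuming only
convexity. It is the hardest of our results, because the dimension bound that
yields the others is vacuous in this case.

\subsection{Uniqueness in special cases}

Theorems \ref{thm:pen}--\ref{thm:con} have the following consequences. No
assumption is made on the distribution of the response.

\begin{corollary}
\label{cor:cases}
Let $X$ have a density on $\R^{n\times p}$. In each of the following cases, with
probability one, every problem described has at most one solution.
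\begin{enumerate}[(i)]
\item Problem \eqref{eq:glm} with $h(\beta)=\|D\beta\|_1$ and $\nuli(D)\leq n$,
for squared, logistic or Poisson loss, all responses, and all $\lambda>0$.
\item The same problems, with $h$ a fixed seminorm whose null space has dimension
at most $n$. This includes group lasso norms with or without overlap, the nuclear
norm, and isotropic total variation on a connected grid.
\item Problem \eqref{eq:pen} with $h$ as in (ii), a fixed $\lambda>0$, a fixed
quantile, Huber or square-root ($\ell=\|\cdot\|_2$) loss, and all $y$.
\item Problem \eqref{eq:glm} with $h$ a fixed norm, a fixed $\lambda>0$, and the
hinge loss $G(z)=\sum_i(1-y_iz_i)_+$, for all $y\in\{-1,1\}^n$.
\item Problem \eqref{eq:con2} with $h$ a fixed norm, a fixed convex loss $\ell$,
and all $y$ and $t$.
\end{enumerate}
\end{corollary}

Cases (i) and (ii) follow from Theorem \ref{thm:strict}, case (iii) from Theorem
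\ref{thm:pen}, and case (v) from Theorem \ref{thm:con}. For (iv), apply Theorem
\ref{thm:pen} with response $0$ to each of the $2^n$ losses $\ell(r)=G(-r)$.

\subsection{Related work}

Almost sure uniqueness of the lasso was established by \citet{tibshirani2013}.
The strongest generic result that we know of, besides \citet{ali2019}, is
Proposition 1 of \citet{schneider2022}: for squared loss and a norm whose unit
ball is a polytope, almost every $X$ gives uniqueness for all $y$. Their geometric
criterion for uniqueness was extended to polyhedral gauges by
\citet{graczyk2023}, and to convex piecewise linear penalties and more general
losses by \citet{everink2024}. Case (i) of Corollary \ref{cor:cases} is within
reach of these criteria. Our contribution is the removal of polyhedrality and
strict convexity, the treatment of the constrained problems, and the exact size
of the exceptional set. For nonpolyhedral penalties there are criteria for a
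given point to be the unique solution of a given problem; see
\citet{fadili2021} and \citet{nghia2026}. These address a different question.

Our methods come from convex geometry. \citet{elr1970} proved that the directions
of line segments in the boundary of a convex body form a null set; see also
\citet{zalgaller1972} and \citet{fu2017}. The case $k=0$ of Theorem
\ref{thm:size} is a form of their theorem. In particular, the almost sure
statement for a norm penalty and a strictly convex loss can be deduced from this
classical work, though we have not seen that done. Lemma \ref{lem:cover} adapts
their cap covering argument. \citet{larman1971} treated segments parallel to a
fixed hyperplane, which corresponds to the measure zero assertion for $k=1$. The
link between segments and differences of convex functions is due to
\citet{pavlica2007}, who also study balls in a convex surface parallel to a fixed
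subspace. The case $q=0$, $k=2$ of Lemma \ref{lem:sard} is a version of Landis's
Morse--Sard theorem for differences of convex functions in the plane, for which
see \citet{pavlica2006}. Gaining a small factor at density points of the critical
set is an idea used for Sard's theorem by \citet{bates1993}. To our knowledge,
the case $k=2$ for general $q$ and the sharp exponent in general dimension are
new.

\subsection{Notation and outline}

Convex functions are proper, but need not be closed. We call them finite if they
are real-valued. A solution is a minimizer at which the criterion is finite; we
make no claims about existence. The dimension of a convex set is that of its
affine span, with $\dim(\emptyset)=-\infty$. We write $\dimh$ for Hausdorff
dimension, $|S|$ for the Lebesgue outer measure of a set $S$, and $I_S$ for the
function equal to $0$ on $S$ and $+\infty$ elsewhere. The Euclidean norm is
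$\|\cdot\|$, and $\B$ is its closed unit ball. The $j$th column of $X$ is $X_j$,
and a subscript $-j$ deletes a column or a coordinate. The letter $K$ denotes
constants that may change from line to line.

Section \ref{sec:prelim} shows that nonuniqueness forces $X$ into a certain
exceptional set, and Section \ref{sec:size} bounds the size of that set. Section
\ref{sec:unique} derives the uniqueness theorems, Section \ref{sec:sharp} shows
that the bounds are sharp, and Section \ref{sec:discussion} is a short
discussion. The longer proofs are in the appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Ties and Lagrange multipliers}

To treat penalized and constrained problems together, we allow several criteria,
each a function of the coefficients $\beta$ and the residual $r$.

\begin{definition}
\label{def:tie}
Let $H_1,\ldots,H_k$ be convex on $\R^p\times\R^n$, with $k\geq1$. A matrix $X$
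{\it admits a tie} if there are $y\in\R^n$ and $s\in\R^k$ such that:
\begin{enumerate}[(a)]
\item two distinct vectors $\beta$ satisfy $H_i(\beta,y-X\beta)\leq s_i$ for all
$i$;
\item no vector $\beta$ satisfies $H_i(\beta,y-X\beta)<s_i$ for all $i$;
\item some pair $(\beta,r)$ satisfies $H_i(\beta,r)<s_i$ for all $i$.
\end{enumerate}
\end{definition}

Condition (c) says that the relation $r=y-X\beta$ is what prevents an improvement.
It will supply a nonzero Lagrange multiplier for that relation.

\begin{definition}
\label{def:exc}
Let $\Omega\subseteq\R^p\times\R^n\times\R^k$ be convex, with $k\geq0$. The
{\it exceptional set} $\cE(\Omega)$ consists of the matrices $X$ with the
following property. There are $u\in\R^n\setminus\{0\}$, $\mu\in\R^k$, and two
points $(\beta,r,s),(\beta',r',s)\in\Omega$ with $\beta\neq\beta'$ and
$X\beta+r=X\beta'+r'$, both of which maximize the linear function
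\begin{equation}
\label{eq:lag}
(\beta,r,s)\mapsto u^T(X\beta+r)+\mu^Ts
\end{equation}
over $\Omega$.
\end{definition}

\begin{lemma}
\label{lem:tie}
Let $\Omega=\{(\beta,r,s):H_i(\beta,r)\leq s_i,\ i=1,\ldots,k\}$. If $X$ admits a
tie, then $X\in\cE(\Omega)$, and the vectors $\beta,\beta',s$ in Definition
\ref{def:exc} can be taken to be those of the tie.
\end{lemma}

\begin{proof}
By (b), the convex set $\{(X\beta+r,s'):(\beta,r,s')\in\Omega\}$ is disjoint from
$\{y\}\times\{s':s'_i<s_i\text{ for all }i\}$. Separating these sets gives
$(u,\mu)\neq0$ such that \eqref{eq:lag} is at most $u^Ty+\mu^Ts$ on $\Omega$.
Equality holds at the two points $(\beta,y-X\beta,s)$ provided by (a). By (c), $s$
is interior to the projection of $\Omega$ onto $\R^k$. Hence $u=0$ would force
$\mu=0$, and so $u\neq0$.
\end{proof}

\subsection{The dimension condition}

When (c) fails in \eqref{eq:pen}, the question is one of linear algebra.

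\begin{lemma}
\label{lem:linear}
Under \eqref{eq:dim}, for $X$ outside the zero set of a nonzero polynomial, each
$y$ has at most one $\beta\in M$ with $y-X\beta\in N$. If \eqref{eq:dim} fails,
then for every $X$ some $y$ has uncountably many such $\beta$.
\end{lemma}

\begin{proof}
We may assume that $M$ and $N$ are nonempty. Let $L_M,L_N$ be the linear subspaces
parallel to their affine spans, and consider the map $(\delta,e)\mapsto X\delta+e$
on $L_M\times L_N$. If it is injective, then $\beta$ is unique. Under
\eqref{eq:dim} it is injective for some $X$, so one of its maximal minors is a
nonzero polynomial in $X$. If \eqref{eq:dim} fails, its kernel contains a pair
$(\delta,e)$ with $\delta\neq0$. Take $\beta,r$ in the relative interiors of
$M,N$, and let $y=X\beta+r$. Then $\beta+\theta\delta$ has the required property
for all small $\theta$.
\end{proof}

\section{The size of the exceptional set}
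\label{sec:size}

\subsection{Tangents to a difference of convex functions}

For a finite convex function $g$ on $\R^d$ with conjugate $g^*$, and
$\epsilon\geq0$, the $\epsilon$-subdifferential is
$$
\partial_\epsilon g(w)=\{\xi:g^*(\xi)+g(w)-\xi^Tw\leq\epsilon\}.
$$
Equivalently, $\xi\in\partial_\epsilon g(w)$ if
$g(w')\geq g(w)+\xi^T(w'-w)-\epsilon$ for all $w'$. Let $d=q+k$ with $q,k\geq0$,
and write $w=(v,\mu)\in\R^q\times\R^k$.

\begin{definition}
For finite convex $g_1,g_2$ on $\R^d$ and $W\subseteq\R^d$, let
$E_\epsilon(g_1,g_2;W)$ be the set of $(a,b)\in\R^q\times\R$ for which there are
$w=(v,\mu)\in W$ and $\xi_i\in\partial_\epsilon g_i(w)$, $i=1,2$, with
$$
\|\xi_1-\xi_2-(a,0)\|\leq\epsilon
\quad\text{and}\quad
|g_1(w)-g_2(w)-a^Tv-b|\leq\epsilon.
$$
We call $w$ a {\it witness} for $(a,b)$, and abbreviate $E=E_0$.
\end{definition}

Thus $E$ records the affine functions that are tangent to $g_1-g_2$, in a weak
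sense, and do not depend on $\mu$. For $q=0$ it is a set of critical values. The
set $E_\epsilon(g_1,g_2;W)$ is compact whenever $W$ is. The next two lemmas are
proved in the appendix.

\begin{lemma}
\label{lem:volume}
If $g_1,g_2$ are convex and $L$-Lipschitz, and $0<\epsilon\leq1$, then
$$
|E_\epsilon(g_1,g_2;L\B)|\leq K\epsilon^{1-k/2},
$$
where $K$ depends only on $d$ and $L$.
\end{lemma}

For $k=2$ this bound does not tend to zero. A separate argument, by rescaling and
induction on $q$, covers that case.

\begin{lemma}
\label{lem:sard}
If $k\leq2$, then $|E(g_1,g_2;\R^d)|=0$ for all finite convex $g_1,g_2$.
\end{lemma}

\subsection{Conditioning on all columns but one}

We transfer these estimates to matrices by varying one column at a time.

\begin{theorem}
\label{thm:size}
For every convex set $\Omega\subseteq\R^p\times\R^n\times\R^k$,
$$
\dimh\cE(\Omega)\leq np-1+k/2.
$$
Moreover, $\cE(\Omega)$ has Lebesgue measure zero whenever $k\leq2$.
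\end{theorem}

\begin{proof}
Passing to the closure of $\Omega$ can only enlarge $\cE(\Omega)$, so assume that
$\Omega$ is closed. In Definition \ref{def:exc}, every point of the segment
between the two maximizers is a maximizer, with the same $s$ and the same
$X\beta+r$. Some coordinate $\beta_j$ varies on this segment, and so takes two
distinct rational values $t_1,t_2$. We may also scale $(u,\mu)$ so that some
coordinate $u_i$ equals $\sigma\in\{-1,1\}$.

Hence $\cE(\Omega)$ is covered by countably many sets $\cE'$ of the following
form. Fix $i,j,\sigma,t_1,t_2$ and an integer $R\geq1$ such that the compact sets
$$
\Omega_l=\{(\beta,r,s)\in\Omega\cap R\B:\beta_j=t_l\},\quad l=1,2,
$$
are nonempty. Let $\cE'$ consist of the $X\in R\B$ for which there are
$(u,\mu)\in R\B$ with $u_i=\sigma$, and maximizers $(\beta^l,r^l,s)$ of
\eqref{eq:lag} over $\Omega_l$, $l=1,2$, such that
$X\beta^1+r^1=X\beta^2+r^2$. The set $\cE'$ is compact, and it suffices to prove
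both assertions for it.

Relabel so that $i=n$, and write $u=(v,\sigma)$ with $v\in\R^q$, $q=n-1$. For
$A\in\R^{n\times(p-1)}$, define
\begin{equation}
\label{eq:support}
g_l^A(v,\mu)=\max_{(\beta,r,s)\in\Omega_l}\;u^T(A\beta_{-j}+r)+\mu^Ts.
\end{equation}
These functions are convex, and uniformly Lipschitz for $A\in(R+1)\B$. Let
$X\in\cE'$ and $A=X_{-j}$. Since $\beta_j$ is constant on $\Omega_l$, the point
$(\beta^l,r^l,s)$ attains the maximum in \eqref{eq:support}. It therefore defines
an affine minorant of $g_l^A$ that is exact at $(v,\mu)$. Because
\begin{equation}
\label{eq:column}
A(\beta^1_{-j}-\beta^2_{-j})+r^1-r^2=(t_2-t_1)X_j,
\end{equation}
the two minorants differ by the function
$(v,\mu)\mapsto(t_2-t_1)(v,\sigma)^TX_j$. Thus
$$
\Phi(X_j)\in E(g_1^A,g_2^A;R\B),\quad\text{where}\quad
\Phi(x)=(t_2-t_1)(x_1,\ldots,x_{n-1},\sigma x_n).
$$
As $\Phi$ is linear and invertible, Lemma \ref{lem:sard} and Fubini's theorem give
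$|\cE'|=0$ for $k\leq2$.

Now let $X'$ be within a small distance $\epsilon$ of $X\in\cE'$, and let
$A'=X'_{-j}$. The same two points define affine minorants of $g_l^{A'}$, which
are within $2R^2\epsilon$ of $g_l^{A'}$ at $(v,\mu)$. Also, \eqref{eq:column}
holds for $A',X'_j$ with an error of at most $K\epsilon$. Hence
$\Phi(X'_j)\in E_{K\epsilon}(g_1^{A'},g_2^{A'};R\B)$. By Lemma \ref{lem:volume}
and Fubini's theorem, $|\cE'+\epsilon\B|\leq K\epsilon^{1-k/2}$. So $\cE'$ can be
covered by $K\epsilon^{-(np-1+k/2)}$ balls of radius $\epsilon$, which gives the
dimension bound.
\end{proof}

\section{Conditions for uniqueness}
\label{sec:unique}

\subsection{Arbitrary convex losses}

A penalized problem involves one criterion, so we use Theorem \ref{thm:size} with
$k=1$.

\begin{theorem}
\label{thm:pen}
Fix convex functions $\ell,h$, and $\lambda>0$. For $X$ outside a set of Hausdorff
dimension at most $np-1/2$, the following hold for every $y\in\R^n$.
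\begin{enumerate}[(i)]
\item Problem \eqref{eq:pen} has at most one solution, unless its optimal value
equals $\inf\ell+\lambda\inf h$.
\item Under \eqref{eq:dim}, problem \eqref{eq:pen} has at most one solution.
\end{enumerate}
If \eqref{eq:dim} fails, then for every $X$ there is a $y$ for which
\eqref{eq:pen} has uncountably many solutions.
\end{theorem}

\begin{proof}
Let $H_1(\beta,r)=\ell(r)+\lambda h(\beta)$, and let $s$ be the optimal value. If
there are two solutions and $s>\inf H_1$, then $X$ admits a tie. So (i) follows
from Lemma \ref{lem:tie} and Theorem \ref{thm:size}. If $s=\inf H_1$, the
solutions are the $\beta\in M$ with $y-X\beta\in N$. The remaining claims follow
from Lemma \ref{lem:linear}, since the zero set of a nonzero polynomial has
dimension at most $np-1$.
\end{proof}

\begin{remark}
Convexity cannot be dropped. With $n=p=1$, $\ell(r)=r^2/2$ and
$h(\beta)=1\{\beta\neq0\}$, the response $y=\sqrt{2\lambda}$ gives two solutions
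for every $X\neq0$.
\end{remark}

\subsection{Strictly convex losses}

Here the exceptional set depends on the penalty alone.

\begin{theorem}
\label{thm:strict}
Fix a convex function $h$ with $\dim(M)\leq n$. For $X$ outside a set of Hausdorff
dimension at most $np-1/2$, the following holds for every $\lambda>0$ and every
function $G:\R^n\to(-\infty,\infty]$. Distinct solutions of \eqref{eq:glm} have
distinct fits $X\beta$. In particular, there is at most one solution if $G$ is
strictly convex on its domain. If $h$ is nonnegative and positively homogeneous,
then $np-1/2$ can be replaced by $np-1$.
\end{theorem}

\begin{proof}
Two solutions with a common fit $z$ both minimize $h$ subject to $X\beta=z$. This
is problem \eqref{eq:pen} with $\ell=I_{\{0\}}$, $y=z$ and $\lambda=1$, so Theorem
\ref{thm:pen}(ii) applies. If $G$ is strictly convex, all solutions have the same
fit, since otherwise the midpoint of two of them would do better.

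In the homogeneous case, let $\beta\neq\beta'$ be minimizers subject to
$X\beta=z$, with value $s$. If $s=0$, Lemma \ref{lem:linear} applies. If $s>0$,
Lemma \ref{lem:tie} gives $u\neq0$ such that $\beta,\beta'$ both maximize
$u^TX\beta$ over $\{h\leq s\}$. Dividing by $s$ shows that
$X\in\cE(\{h\leq1\}\times\{0\})$, and we apply Theorem \ref{thm:size} with $k=0$.
\end{proof}

\begin{remark}
With $h(\beta)=\|D\beta\|_1$, this gives Theorem 1 of \citet{ali2019} for all $y$
and $\lambda$ simultaneously. It also removes the excluded set of responses from
cases (b) and (c) of their Theorem 2; for the losses considered there, uniqueness
of the fit is their Lemma 12. Discrete responses therefore need no separate
analysis.
\end{remark}

\subsection{Constrained problems and regularization paths}

When the budget varies, the loss and the penalty act as two separate criteria, and
we need the case $k=2$.

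\begin{theorem}
\label{thm:con}
Fix convex functions $\ell,h$. For $X$ outside a set of Lebesgue measure zero, the
following hold for every $y\in\R^n$.
\begin{enumerate}[(i)]
\item For every $t\in\R$, problem \eqref{eq:con1} has at most one solution, unless
its optimal value equals $\inf\ell$.
\item For every $t\in\R$, problem \eqref{eq:con2} has at most one solution, unless
its optimal value equals $\inf h$.
\item Under \eqref{eq:dim}, for every $\lambda>0$, distinct solutions of
\eqref{eq:pen} have distinct penalty values, and the solution set has dimension
at most one. It has at most one point for all but countably many $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), suppose that there are two solutions, with optimal value $s>\inf\ell$.
If $t>\inf h$, then $X$ admits a tie for $H_1=\ell(r)$ and $H_2=h(\beta)$, at the
levels $(s,t)$. If $t=\inf h$, then $X$ admits a tie for the single criterion
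$\ell(r)+I_M(\beta)$. In both cases Lemma \ref{lem:tie} and Theorem
\ref{thm:size} place $X$ in a null set that does not depend on $y$ or $t$. The
proof of (ii) is the same, with the roles of $\ell$ and $h$ exchanged.

For (iii), suppose that two distinct solutions of \eqref{eq:pen} have the same
penalty $t$, and hence the same loss $s$. They solve \eqref{eq:con1} with budget
$t$, and \eqref{eq:con2} with budget $s$. By (i) and (ii), $s=\inf\ell$ and
$t=\inf h$, which Lemma \ref{lem:linear} excludes outside a null set. Thus $h$ is
injective on the convex set of solutions. It is also affine there, because the two
convex terms in \eqref{eq:pen} have a constant sum. So this set has dimension at
most one, and its image under $h$ is an interval $J_\lambda$. If $\beta,\beta'$
are solutions at $\lambda<\lambda'$, adding the two optimality inequalities gives
$h(\beta)\geq h(\beta')$. The intervals $J_\lambda$ therefore have disjoint
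interiors, and only countably many contain more than one point.
\end{proof}

\section{Sharpness}
\label{sec:sharp}

The term $k/2$ in Theorem \ref{thm:size} is not an artifact of the proof. The
following examples are constructed in the appendix.

\begin{theorem}
\label{thm:sharp}
Let $k\geq1$ and $p\geq n+k$. There are finite convex functions $h_1,\ldots,h_k$
on $\R^p$, each with $0$ as its only minimizer, and a Borel set
$\cS\subseteq\R^{n\times p}$, such that
$$
\dimh\cS=np-1/2\ \text{ if }k=1,\qquad
\dimh\cS=np\ \text{ if }k=2,\qquad
|\cS|>0\ \text{ if }k\geq3,
$$
and every $X\in\cS$ has the following properties.
\begin{enumerate}[(i)]
\item It admits a tie for the criteria
$H_i(\beta,r)=h_i(\beta)+I_{\{0\}}(r)$, $i=1,\ldots,k$.
\item For some $y$ and $t_1,\ldots,t_k>0$, least squares subject to
$h_i(\beta)\leq t_i$, $i=1,\ldots,k$, has more than one solution, and a nonzero
residual.
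\item If $k=1$, then for every $\lambda>0$ there is a $y$ for which
\eqref{eq:pen}, with squared loss and $h=h_1$, has more than one solution.
\end{enumerate}
\end{theorem}

Hence the bound $np-1/2$ in Theorems \ref{thm:pen} and \ref{thm:strict} is attained
whenever $p>n$, even for squared loss. In Theorem \ref{thm:size}, the exceptional
set can have full dimension when $k=2$, and the measure zero assertion fails for
every $k\geq3$.

\section{Discussion}
\label{sec:discussion}

For generic predictors, uniqueness in convex regularized regression depends only on
the dimensions of the sets where the loss and the penalty are smallest. Our
results hold under any distribution of $X$ that gives no mass to the exceptional
set. For penalized problems this includes singular distributions that vanish on
sets of dimension at most $np-1/2$.

The results do not cover designs confined to a set of lower dimension, such as
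those with standardized columns, or those arising in additive trend filtering and
varying-coefficient models. Nor do they cover discrete designs, for which
uniqueness for all responses can fail even for the lasso \citep{schneider2022}.
Finally, our example of full dimension uses two penalties. We have not determined
the largest possible dimension of the null set in Theorem \ref{thm:con}, where the
two criteria are a loss and a penalty.

\appendix
\section{Proofs}

\subsection{Rescaling and covering}

Throughout this subsection, fix $d\geq1$, finite convex functions $g_1,g_2$ on
$\R^d$, and $0<\epsilon\leq1$. Put
$$
V=\R^q\times\{0\},\quad \varphi=g_1-g_2,\quad
g=g_1+g_2+\tfrac12\|\cdot\|^2,\quad C(w)=\partial_\epsilon g(w).
$$
The set $C(w)$ is compact and convex. By strong convexity of $g$, it contains the
ball of radius $\sqrt\epsilon$ around any subgradient at $w$. By John's theorem,
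there is an invertible matrix $T=T(w)$ such that $C(w)$ contains a translate of
$T\B$ and lies in a translate of $dT\B$. In particular,
\begin{equation}
\label{eq:john}
2T\B\subseteq C(w)-C(w)\subseteq2dT\B,\qquad
\|T^{-1}\|_{\mathrm{op}}\leq d/\sqrt\epsilon.
\end{equation}
Multiplying on the right by an orthogonal matrix, we take $T$ to be upper
triangular. Then $T^{-1}V=V$, and the diagonal entries of $T$ have absolute value
at least $\sqrt\epsilon/d$. If $T_{11}$ is the leading $q\times q$ block (with
determinant $1$ when $q=0$), it follows that
\begin{equation}
\label{eq:det}
|\det T_{11}|\leq d^k\epsilon^{-k/2}|\det T|.
\end{equation}
Define
$$
S(w)=\frac{\epsilon}{8d}T(w)^{-T},\qquad Q(w)=w+S(w)\B.
$$

To {\it rescale at} $w_0=(v_0,\mu_0)$, write $T=T(w_0)$ and $S=S(w_0)$, choose
$\xi_i^0\in\partial g_i(w_0)$, and set
$$
\tg_i(\omega)=\epsilon^{-1}\big(g_i(w_0+S\omega)-g_i(w_0)-(\xi_i^0)^TS\omega\big).
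$$
Define $\tg$ from $g$ in the same way, using the subgradient
$\xi_1^0+\xi_2^0+w_0$. For $\delta\geq0$,
\begin{equation}
\label{eq:rescale}
\xi\in\partial_{\delta\epsilon}g_i(w_0+S\omega)\iff
\frac{1}{8d}T^{-1}(\xi-\xi_i^0)\in\partial_\delta\tg_i(\omega),
\end{equation}
and likewise for $g$.

\begin{lemma}
\label{lem:bounded}
We have $\partial_1\tg(0)\subseteq\frac14\B$, and $0\leq\tg_i\leq\tg\leq1$ on
$4\B$.
\end{lemma}

\begin{proof}
The inclusion follows from \eqref{eq:john} and \eqref{eq:rescale}. Also
$0\leq\tg_i\leq\tg$ everywhere, since $\tg$ is the sum of $\tg_1,\tg_2$ and a
nonnegative quadratic. Suppose that $\tg>1$ somewhere on $4\B$. Then
$\tg(\omega')=1$ for some $\omega'$ with $\|\omega'\|<4$. Take
$\xi\in\partial\tg(\omega')$, and put $\kappa=\xi^T\omega'$. Since $\tg(0)=0$, we
have $\kappa\geq1$. For every $\omega$,
$$
\tg(\omega)\geq\tg(\omega)/\kappa\geq\big(1+\xi^T(\omega-\omega')\big)/\kappa
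\geq\xi^T\omega/\kappa-1.
$$
So $\xi/\kappa\in\partial_1\tg(0)$, which gives the contradiction
$1=\xi^T\omega'/\kappa<1$.
\end{proof}

\begin{lemma}
\label{lem:cover}
Let $W\subseteq\R^d$, let $0<\theta\leq1$, and let $U$ be a set of finite measure.
Suppose that, for every $w\in W$, the set $C(w)\cap U$ contains a translate of
$\theta T(w)\B$. Then there are finitely many $w_j\in W$ such that
\begin{equation}
\label{eq:cover}
W\subseteq\bigcup_jQ(w_j),\qquad\sum_j|\det T(w_j)|\leq K|U|.
\end{equation}
Furthermore,
\begin{equation}
\label{eq:key}
|E_\epsilon(g_1,g_2;W)|\leq K\epsilon^{1-k/2}|U|.
\end{equation}
The constants depend only on $d$ and $\theta$.
\end{lemma}

\begin{proof}
Let $O(w)$ be the given ellipsoid, shrunk about its center by the factor $1/2$.
Let $\phi_w(\xi)=g^*(\xi)+g(w)-\xi^Tw$. This is a finite convex function with
minimum zero, and $C(w)=\{\phi_w\leq\epsilon\}$.

Suppose that $O(w)$ and $O(w')$ have a common point $\xi_*$. The function
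$\phi_{w'}-\phi_w$ is affine, with gradient $w-w'$. It is at most $\epsilon$ at
$\xi_*$, and at least $-\epsilon$ on
$C(w)\supseteq\xi_*+(\theta/2)T(w)\B$. Therefore
\begin{equation}
\label{eq:near}
\|T(w)^T(w-w')\|\leq4\epsilon/\theta.
\end{equation}
Since $C(w)\subseteq\xi_*+2dT(w)\B$, it follows that
$\phi_{w'}\leq2\epsilon+8d\epsilon/\theta\leq A\epsilon$ on $C(w)$, where
$A=10d/\theta$. By convexity, $\{\phi_{w'}\leq A\epsilon\}$ lies in a translate of
$AC(w')$. Hence \eqref{eq:john} gives
\begin{equation}
\label{eq:comparable}
T(w)\B\subseteq dA\,T(w')\B.
\end{equation}
Both conclusions also hold with $w$ and $w'$ exchanged.

Choose a maximal family of points $u_l\in W$ whose ellipsoids $O(u_l)$ are
disjoint. These ellipsoids lie in $U$, and their volumes are bounded below by
\eqref{eq:john}. So the family is finite, and
$\sum_l|\det T(u_l)|\leq K|U|$. The sets
$W_l=\{w\in W:O(w)\cap O(u_l)\neq\emptyset\}$ cover $W$. By \eqref{eq:near}, $W_l$
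lies in a ball of radius $4\epsilon/\theta$ for the norm $\|T(u_l)^T\cdot\|$. In
this norm, choose a maximal $\epsilon/(8d^2A)$-separated subset of $W_l$. It has at
most $K$ points. For each such point $w_j$, \eqref{eq:comparable} gives
$$
\|T(w_j)^T\cdot\|\leq dA\|T(u_l)^T\cdot\|,\qquad
|\det T(w_j)|\leq(dA)^d|\det T(u_l)|.
$$
The first inequality shows that the sets $Q(w_j)$ cover $W_l$. Summing the second
proves \eqref{eq:cover}.

By \eqref{eq:det} and \eqref{eq:cover}, to prove \eqref{eq:key} it suffices to show
that $|E_\epsilon(g_1,g_2;Q(w_0))|\leq K\epsilon|\det T_{11}(w_0)|$ for every
$w_0$. Rescale at $w_0$, and let $(a,b)$ have the witness $w=w_0+S\omega$, with
$\omega\in\B$. By Lemma \ref{lem:bounded}, $\partial_1\tg_i(\omega)\subseteq\B$.
Hence \eqref{eq:john} and \eqref{eq:rescale} show that
$\zeta=(a,0)-(\xi_1^0-\xi_2^0)$ satisfies $\|T^{-1}\zeta\|\leq17d$. Any two
possible values of $a$ thus differ by an element of $34dT_{11}\B$. Also,
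$$
a^Tv_0+b-\varphi(w_0)=\big(a^Tv+b-\varphi(w)\big)
+\epsilon(\tg_1-\tg_2)(\omega)-\zeta^TS\omega,
$$
which is at most $5\epsilon$ in absolute value. So for each $a$, the value $b$ lies
in an interval of length $10\epsilon$. This gives the required bound.
\end{proof}

\subsection{Proof of Lemma \ref{lem:volume}}

If $d=0$, then $E_\epsilon$ is an interval of length $2\epsilon$. Otherwise, for
$w\in L\B$ and a unit vector $e$, we have $g(w+e)-g(w)\leq3L+1$. Hence
$C(w)\subseteq(3L+2)\B$. Apply \eqref{eq:key} with $\theta=1$ and $U=(3L+2)\B$.
\hfill\qedsymbol

\subsection{Proof of Lemma \ref{lem:sard}}

A finite convex function agrees on any given ball with a Lipschitz convex function
on $\R^d$. This replacement does not change subgradients in the interior of the
ball. So the cases $k\leq1$ follow from Lemma \ref{lem:volume}, by letting
$\epsilon\to0$.

Let $k=2$. We use induction on $q$, and assume the result for $q-1$ if $q\geq1$.
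The first step disposes of points of nondifferentiability. The second is a
compactness argument, showing that $E$ is small when $g_1-g_2$ is nearly
independent of $\mu$. The third shows that this is the case after rescaling, at all
but a negligible set of witnesses.

\paragraph{Step 1.} {\it For any finite convex $g_1,g_2$, let $\Sigma$ be the set
where at least one of them is not differentiable. Then $|E(g_1,g_2;\Sigma)|=0$.}

We first cover $\Sigma$ by graphs, as in \citet{zajicek1979}. Put $f=g_1+g_2$. At
$w\in\Sigma$, there is a coordinate $i$ such that $f$ has two subgradients whose
$i$th entries are rationals $\alpha_1<\alpha_2$. Let $R$ be an integer bounding
their norms. The functions
$$
\chi_l(z)=(\alpha_2-\alpha_1)^{-1}
\sup\{\xi_{-i}^Tz-f^*(\xi):\xi_i=\alpha_l,\ \|\xi\|\leq R\},\quad l=1,2,
$$
are finite and convex on $\R^{d-1}$, and
$f(w)=\alpha_lw_i+(\alpha_2-\alpha_1)\chi_l(w_{-i})$ for both $l$. Thus
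$w_i=\chi_1(w_{-i})-\chi_2(w_{-i})$. There are countably many choices of
$i,\alpha_1,\alpha_2,R$. So it suffices to prove $|E(g_1,g_2;W)|=0$ for a compact
subset $W$ of one such graph. We may assume that $g_1,g_2$ are $L$-Lipschitz.

Let $w(z)$ be the point of the graph with $w_{-i}=z$. Following the composition
argument of \citet{hartman1959}, define
$$
\hat g_l(z)=g_l(w(z))+L\big(\chi_1(z)+\chi_2(z)\big).
$$
Writing $g_l$ as the supremum of its supporting affine functions $c+\xi^Tw$
expresses $\hat g_l$ as the supremum of the functions
$$
c+\xi_{-i}^Tz+(L+\xi_i)\chi_1(z)+(L-\xi_i)\chi_2(z).
$$
These are convex, since $|\xi_i|\leq L$, and so $\hat g_l$ is convex. The same
formula shows that, for $\xi\in\partial g_l(w(z))$,
$\zeta_1\in\partial\chi_1(z)$ and $\zeta_2\in\partial\chi_2(z)$,
$$
\xi_{-i}+(L+\xi_i)\zeta_1+(L-\xi_i)\zeta_2\in\partial\hat g_l(z).
$$
Use the same $\zeta_1,\zeta_2$ for $l=1,2$, and note that
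$\hat g_1-\hat g_2=(g_1-g_2)\circ w$. We conclude the following. If
$(a,b)\in E(g_1,g_2;W)$ and the $i$th entry of $(a,0)$ is zero, then deleting that
entry gives a point of $E(\hat g_1,\hat g_2;\R^{d-1})$.

If $i$ indexes a coordinate of $\mu$, that entry is always zero. Then
$E(g_1,g_2;W)$ is null by the case $k=1$. If $i$ indexes a coordinate of $v$, then
the slice $\{a_i=0\}$ of $E(g_1,g_2;W)$ is null in $\R^q$, by the induction
hypothesis. Replacing $g_1(w)$ by $g_1(w)-cw_i$ gives the same conclusion for every
slice $\{a_i=c\}$. Fubini's theorem completes the step.

\paragraph{Step 2.} {\it For every $\delta>0$ there is $\eta\in(0,1]$ with the
following property. Let $g_1,g_2$ be finite and convex, with $0\leq g_i\leq1$ on
$4\B$. Suppose that $\partial_\eta g_1(w)-\partial_\eta g_2(w)$ meets $V$ for every
$w\in2\B$. Then $|E(g_1,g_2;\B)|\leq\delta$.}

Otherwise there are counterexamples $g_1^\nu,g_2^\nu$ with $\eta_\nu\to0$. They are
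$1$-Lipschitz on $3\B$, so along a subsequence they converge uniformly there.
Extend the limits to Lipschitz convex functions $g_1,g_2$ on $\R^d$. If
$w_\nu\in2\B$ tends to $w$, and $\xi_\nu\in\partial_{\eta_\nu}g_i^\nu(w_\nu)$, then
$\xi_\nu$ is bounded. Its limit points satisfy the subgradient inequality on
$3\B$, and hence lie in $\partial g_i(w)$. This has two consequences.

First, every open set containing $E(g_1,g_2;\B)$ contains
$E(g_1^\nu,g_2^\nu;\B)$ for large $\nu$. So $|E(g_1,g_2;\B)|\geq\delta$.

Second, $\partial g_1(w)-\partial g_2(w)$ meets $V$ for every $w\in2\B$. Thus the
Lipschitz function $\varphi=g_1-g_2$ has $\nabla_\mu\varphi=0$ almost everywhere on
$2\B$, and $\varphi(v,\mu)=\varphi(v,0)$ there. Put $\bar g_i=g_i(\cdot,0)$.
Suppose that $(a,b)$ has a witness $(v,\mu)\in\B$ at which $g_1,g_2$ are
differentiable. Then $\bar g_1-\bar g_2$ has value $a^Tv+b$ and gradient $a$ at
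$v$. For any $\zeta\in\partial\bar g_2(v)$, we get
$$
\bar g_1(v')\geq\bar g_1(v)+(\zeta+a)^T(v'-v)+o(\|v'-v\|),
$$
so $\zeta+a\in\partial\bar g_1(v)$ by convexity. Hence
$(a,b)\in E(\bar g_1,\bar g_2;\R^q)$, which is null by the case $k=0$. The other
witnesses contribute a null set by Step 1. Therefore $|E(g_1,g_2;\B)|=0$, a
contradiction.

\paragraph{Step 3.} Suppose that $|E(g_1,g_2;W)|>0$ for some compact $W$. By Step 1,
this set has a compact subset $E'$ of positive measure that is disjoint from
$E(g_1,g_2;\Sigma)$. Let $W_0\subseteq W$ be the set of witnesses for points of
$E'$. It is compact, and on it $g_1,g_2$ are differentiable, with
$\nabla\varphi\in V$. Define the compact sets
$$
Z=\nabla g(W_0),\qquad Z_\epsilon=\bigcup_{w\in W_0}\partial_\epsilon g(w).
$$
They satisfy $Z_\epsilon\downarrow Z$ as $\epsilon\downarrow0$, and so
$|Z_\epsilon\setminus Z|\to0$.

Fix $\delta>0$, take $\eta$ from Step 2, and put $\theta=\eta/3$. For a given
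$\epsilon\in(0,1]$, call $w\in W_0$ {\it porous} if there is $\xi\in C(w)$ such
that $(1-\theta)\xi+\theta C(w)$ is disjoint from $Z$. This set lies in $C(w)$ and
contains a translate of $\theta T(w)\B$. By \eqref{eq:key} with
$U=Z_\epsilon\setminus Z$, the porous points contribute a set of measure at most
$K(d,\theta)|Z_\epsilon\setminus Z|$ to $E'$.

Now let $w_0\in W_0$ be nonporous, and rescale at $w_0$. We claim that
$\tg_1,\tg_2$ satisfy the hypotheses of Step 2. The bounds on $4\B$ come from Lemma
\ref{lem:bounded}. Let $\omega\in2\B$ and $\txi\in\partial\tg(\omega)$. Then
$$
\tg^*(\txi)=\txi^T\omega-\tg(\omega)\leq\tg(2\omega)-2\tg(\omega)\leq1,
$$
so $\txi$ lies in $\partial_1\tg(0)$, which is the rescaled copy of $C(w_0)$. As
$w_0$ is nonporous, there are $w'\in W_0$ and $\txi'\in\partial_1\tg(0)$ such that
$(1-\theta)\txi+\theta\txi'$ is the rescaled copy of $\nabla g(w')$. By Lemma
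\ref{lem:bounded},
$$
\tg^*(\txi')+\tg(\omega)-(\txi')^T\omega\leq1+1+1/2\leq3.
$$
By convexity of $\tg^*$, the point $(1-\theta)\txi+\theta\txi'$ lies in
$\partial_{3\theta}\tg(\omega)$. In the original coordinates, with
$w=w_0+S\omega$, this says that
$$
g(w)-g(w')-\nabla g(w')^T(w-w')\leq\eta\epsilon.
$$
The left side is a sum of three nonnegative terms, one for each summand of $g$. So
$\nabla g_i(w')\in\partial_{\eta\epsilon}g_i(w)$ for $i=1,2$. By
\eqref{eq:rescale}, we obtain elements of $\partial_\eta\tg_1(\omega)$ and
$\partial_\eta\tg_2(\omega)$ whose difference is
$$
\frac1{8d}T^{-1}\big(\nabla\varphi(w')-\nabla\varphi(w_0)\big)\in V.
$$
This proves the claim, and so $|E(\tg_1,\tg_2;\B)|\leq\delta$.

Write $\nabla\varphi(w_0)=(a_0,0)$. The affine map
$$
(a,b)\mapsto\Big(\frac1{8d}T_{11}^{-1}(a-a_0),\;
\epsilon^{-1}\big(a^Tv_0+b-\varphi(w_0)\big)\Big)
$$
sends $E(g_1,g_2;Q(w_0))$ into $E(\tg_1,\tg_2;\B)$. Computing its determinant, and
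using \eqref{eq:det} with $k=2$, gives
$$
|E(g_1,g_2;Q(w_0))|\leq(8d)^q\epsilon|\det T_{11}|\,\delta
\leq(8d)^qd^2|\det T(w_0)|\,\delta.
$$
Cover the nonporous points as in \eqref{eq:cover}, with $\theta=1$ and $U=Z_1$ in
that lemma. The centers $w_j$ are themselves nonporous, so the last bound applies
to each of them. Adding the two contributions,
$$
|E'|\leq K(d,\eta/3)\,|Z_\epsilon\setminus Z|+K(d)\,\delta\,|Z_1|.
$$
Letting $\epsilon\to0$ and then $\delta\to0$ gives $|E'|=0$. This contradiction
completes the induction.
\hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:sharp}}

\paragraph{A Cantor set of slopes.} Let $\delta_l=2^{-l}/(l(l+1))$. For a binary
sequence $\sigma=(\sigma_l)_{l\geq1}$, put
$$
c(\sigma)=1+\sum_l\sigma_l\frac{2^{-l}}{l}\in[1,2],\qquad
\rho(\sigma)=\frac34\sum_l\sigma_l\delta_l^2\in[0,1/16].
$$
If $\sigma,\sigma'$ first differ in position $l$, then
$$
|c(\sigma)-c(\sigma')|\geq\delta_l,\qquad
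\delta_l^2/2\leq|\rho(\sigma)-\rho(\sigma')|\leq\delta_l^2.
$$
In particular, $|\rho(\sigma)-\rho(\sigma')|\leq(c(\sigma)-c(\sigma'))^2$. Let
$\Gamma$ be the range of $\rho$, a compact set. Under fair coin tossing,
$\rho(\sigma)$ falls in any given interval shorter than $\delta_l^2/2$ with
probability at most $2^{-l}$. The mass distribution principle, applied to the
product measure, gives $\dimh\Gamma^k\geq k/2$.

Define a finite convex function on $\R^2$ by
$$
f(a,b)=\sup_\sigma\;\big\{2c(\sigma)\big(a+\rho(\sigma)b\big)-c(\sigma)^2\big\}.
$$
Fix a sequence with values $c_0,\rho_0$, and suppose that $a+\rho_0b=c_0$ and
$|b|\leq1/4$. The term indexed by a sequence with values $c,\rho$ equals
$$
c_0^2-(c-c_0)^2+2c(\rho-\rho_0)b\leq c_0^2.
$$
So on this segment $f=c_0^2$, and $2c_0(1,\rho_0)$ is a subgradient.

\paragraph{The penalties.} For $i=1,\ldots,k$, let
$$
h_i(\beta)=\max\Big\{f(\beta_i,\beta_{k+1})+\sum_{j>n+k}|\beta_j|,\;
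\|\beta\|_\infty/4\Big\}.
$$
Since $f(0,0)=-1$, we have $h_i(0)=0$, and $0$ is the only minimizer. Let $\cS$
consist of the $X$ for which there is a vector $u=(v,1)\in\R^n$ such that
$\gamma=X^Tu$ satisfies
\begin{gather*}
\gamma_i>0\ \ (i\leq k),\qquad
\gamma_{k+1}\in\gamma_1\Gamma+\cdots+\gamma_k\Gamma,\\
\gamma_j=0\ \ (k+2\leq j\leq n+k),\qquad
|\gamma_j|<\gamma_1/4\ \ (j>n+k).
\end{gather*}
This set is a countable union of compact sets.

Given $X\in\cS$, write $\gamma_{k+1}=\sum_{i\leq k}\gamma_i\rho_i$ with
$\rho_i\in\Gamma$, and let $c_i$ be the corresponding values of $c$. Let $F$ be the
$n$-dimensional convex set defined by
$$
\beta_i+\rho_i\beta_{k+1}=c_i\ \ (i\leq k),\qquad
|\beta_j|\leq1/4\ \ (k<j\leq n+k),\qquad
\beta_j=0\ \ (j>n+k).
$$
On $F$ we have $\|\beta\|_\infty<4$, and so $h_i=c_i^2$. At every point of $F$, the
subdifferential of $h_i$ contains
$2c_i(e_i+\rho_ie_{k+1})+\sum_{j>n+k}[-1,1]e_j$, where the $e_j$ are the standard
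basis vectors. Put $\lambda_i=\gamma_i/(2c_i)$, so that
$\lambda_1\geq\gamma_1/4$. Then
\begin{equation}
\label{eq:cert}
X^Tu=\gamma\in\partial\Big(\sum_i\lambda_ih_i\Big)(\beta)
\quad\text{for all }\beta\in F.
\end{equation}
Also, $u^TX\beta=\sum_{i\leq k}\gamma_ic_i$ is constant on $F$. Thus $X$ maps $F$
into a hyperplane of $\R^n$, and there are distinct $\beta,\beta'\in F$ with
$X\beta=X\beta'$.

Take $y=X\beta$ and $s_i=c_i^2$ in Definition \ref{def:tie}. Condition (a) is
clear, (b) follows from \eqref{eq:cert}, and (c) holds at the origin. This proves
(i). Next, for $\kappa>0$, take $y=X\beta+\kappa u$. By \eqref{eq:cert}, both
$\beta$ and $\beta'$ minimize
$\frac12\|y-X\,\cdot\,\|^2+\kappa\sum_i\lambda_ih_i$. This gives (ii), with
$t_i=c_i^2$. It also gives (iii), with $\kappa=\lambda/\lambda_1$.

\paragraph{The size of $\cS$.} Let $A$ consist of the first $n-1$ rows of $X$, and
let $J=\{k+2,\ldots,n+k\}$. Restrict attention to the open set where the columns of
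$A$ indexed by $J$ form an invertible matrix (no restriction if $n=1$). There the
equations $\gamma_J=0$ determine $v$, and the last row of $X$ is $\gamma-A^Tv$.
Hence $(A,v,(\gamma_j)_{j\notin J})$ is a smooth system of coordinates. In these
coordinates, $\cS$ is defined by a nonempty open condition on the $np-1$
coordinates other than $\gamma_{k+1}$, together with
$\gamma_{k+1}\in\gamma_1\Gamma+\cdots+\gamma_k\Gamma$.

If $k=1$, replace the coordinate $\gamma_2$ by $\gamma_2/\gamma_1$. Then $\cS$
contains the product of a box and $\Gamma$, so $\dimh\cS\geq np-1/2$. The reverse
inequality follows from (i), Lemma \ref{lem:tie} and Theorem \ref{thm:size}.

For $k\geq2$, the set $\gamma_1\Gamma+\cdots+\gamma_k\Gamma$ is a dilated
orthogonal projection of $\Gamma^k$ onto a line. We use the Marstrand--Mattila
projection theorem \citep[Chapter 9]{mattila1995}: almost every projection of a
Borel set onto a line has dimension one if the set has dimension at least one, and
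has positive length if the set has dimension greater than one. For $k\geq3$,
Fubini's theorem then gives $|\cS|>0$. For $k=2$, the slices of $\cS$ have
dimension one over a set of positive measure in $\R^{np-1}$. This implies
$\dimh\cS=np$, because a set of zero $\alpha$-dimensional Hausdorff measure, with
$\alpha>np-1$, has almost all such slices of zero $(\alpha-np+1)$-dimensional
measure \citep[Theorem 7.7]{mattila1995}.
\hfill\qedsymbol

\end{document}
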